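\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.45cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}

\title{Convolution thresholds and lacunary coefficients\\
of measures with bounded Fourier partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k\ge1$ we construct a probability measure on the circle whose
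Fourier partial sums are bounded in $L^1$, whose $k$th convolution power is
singular, and whose next power has a continuous positive density. Its
Fourier coefficients lie in $\ell^p$ exactly when $p>2k$, which is the
largest possible range. This answers Andersson's question on finite
regularization thresholds. In the opposite direction, we prove that the
coefficients of any measure with bounded partial sums are within $O(1/L)$
of those of a function of height $O(\e^L)$ and bounded integral norm.
A theorem of Paley type follows: on every Sidon set the coefficients belong
to weak $\ell^3$, and the exponent $3$ is sharp. We also determine which
classical Riesz products have bounded partial sums, and show that every
positive measure with bounded partial sums is carried by the normal numbers.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $m$ be normalized Haar measure on $\T=\mathbb R/2\pi\Z$, and let $M(\T)$
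be the convolution algebra of complex Borel measures. For $\mu\in M(\T)$ put
\[
 \widehat\mu(n)=\int\e^{-inx}\,d\mu(x),\qquad
 S_N\mu=\sum_{|n|\le N}\widehat\mu(n)\e^{inx},\qquad
 \|\mu\|_b=\sup_{N\ge0}\|S_N\mu\|_1 .
\]
We study the class $M_b(\T)$ of measures with $\|\mu\|_b<\infty$.
It first appeared in Helson's proof \cite{Helson} of a conjecture of
Steinhaus on series with nonnegative partial sums. Helson showed that the
coefficients of every $\mu\in M_b(\T)$ tend to zero, and asked whether $\mu$
must be absolutely continuous. Singular examples were found by Weiss
\cite{Weiss}, and, with nonnegative partial sums, by Katznelson
\cite{Katznelson} and by Brown and Hewitt \cite{BrownHewitt}.

Andersson discovered that one convolution suffices to regularize all these
examples: their squares belong to $L^2(\T)$. This led him to two questions,
for which we follow the account in \cite[Section~1]{Ohrysko}. The first was
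whether $M_b(\T)$ has elements outside the radical of $L^1(\T)$. Ohrysko
\cite{Ohrysko} answered it with a measure in $M_b(\T)$ whose powers are all
mutually singular. The second question, which is not treated there, concerns
the intermediate case. Can regularization occur at a finite power beyond the
square? Our first theorem shows that it can occur at any prescribed power,
and that a singular power can be followed at once by a continuous one.

\begin{theorem}\label{thm:threshold}
Let $k\ge1$ be an integer and let $0<\varepsilon<1$. There is a probability
measure $\mu$ on $\T$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\mu\|_b\le1+\varepsilon$;
\item $\mu^{*r}\perp m$ for $1\le r\le k$;
\item $\mu^{*(k+1)}$ has a continuous density $h$ with
      $\|h-1\|_\infty\le\varepsilon$;
\item $\widehat\mu\in\ell^p(\Z)$ if and only if $p>2k$.
\end{enumerate}
\end{theorem}

Thus the image of $M_b(\T)$ in $M(\T)/L^1(\T)$ contains nilpotent elements of
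every index. The range in (iv) cannot be enlarged for any measure satisfying
(ii), since $\widehat\mu\in\ell^{2k}$ implies $\mu^{*k}\in L^2(\T)$.

Bounded partial sums therefore impose no summability of the coefficients
over $\Z$. They do impose it on thin sets. This comes from the following
approximation theorem, which holds for all measures and at each frequency
separately.

\begin{theorem}\label{thm:approx}
There is an absolute constant $C$ with the following property. For every
$\mu\in M(\T)$ and every integer $L\ge1$ there is $g\in L^\infty(\T)$ with
$\|g\|_1\le\|\mu\|$ and $\|g\|_\infty\le\e^L\|\mu\|$ such that
\begin{equation}\label{eq:approx}
 |\widehat\mu(n)-\widehat g(n)|
 \le\frac CL\bigl(\|\mu\|+\|S_{|n|}\mu\|_1\bigr)\qquad(n\in\Z).
\end{equation}
\end{theorem}

Helson's theorem follows by applying the Riemann--Lebesgue lemma to $g$.
Parseval's identity shows, more precisely, that at most $\e^{C/\delta}$
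coefficients exceed $\delta\|\mu\|_b$ in modulus. Quantitative forms of
Helson's theorem are due to Pigno and Smith and to Fournier (see the
references in \cite{Ohrysko}), and we claim no priority for this count.
For our applications it is essential that both norms of $g$ are controlled.

Paley \cite{Paley} proved that the coefficients of an $H^1$ function along a
lacunary sequence are square summable. For $M_b(\T)$ the correct exponent
is $3$, and the result holds on all Sidon sets.

\begin{corollary}\label{cor:paley}
Let $\Lambda\subset\Z$ be a Sidon set. There is a constant $C_\Lambda$ such
that, for all $\mu\in M_b(\T)$ and $\delta>0$,
\[
 \#\{n\in\Lambda:|\widehat\mu(n)|\ge\delta\}
 \le C_\Lambda\,\delta^{-3}\|\mu\|_b^3 .
\]
\end{corollary}

The sharpness of this estimate is part of the next result. It also explains
why Theorem~\ref{thm:threshold}, for $k\ge2$, cannot be proved with classical
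Riesz products.

\begin{theorem}\label{thm:riesz}
Let $\lambda_j$ be positive integers with $\lambda_{j+1}\ge3\lambda_j$, let
$a_j\in[-1,1]$, and let $\rho=\prod_{j\ge1}(1+a_j\cos\lambda_jx)$. Then
\begin{equation}\label{eq:riesz}
 \rho\in M_b(\T)\quad\Longleftrightarrow\quad
 \sup_j\,|a_j|\sum_{i<j}a_i^2<\infty .
\end{equation}
In that case $\widehat\rho\in\ell^p(\Z)$ for every $p>3$, and in particular
$\rho*\rho\in L^2(\T)$. The choice $a_j=j^{-1/3}$ gives a measure in
$M_b(\T)$ with $\widehat\rho(\lambda_j)=\frac12j^{-1/3}$.
\end{theorem}

Lyons \cite{Lyons} showed that a measure whose coefficients tend to zero can
charge the non-normal numbers. For positive measures, Helson's hypothesis
excludes this.

\begin{corollary}\label{cor:normal}
If $\mu\in M_b(\T)$ is positive, then $x/2\pi$ is normal in every integer
base for $\mu$-almost every $x$.
\end{corollary}

The proof of Theorem~\ref{thm:threshold} uses a generalized Riesz product.
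We take three ingredients from \cite[Sections~2--3]{Ohrysko}: factors made
from smoothed empirical measures, their mixture with the constant function,
and the partial-sum estimate of Lemma~\ref{lem:product}, which refines a
decomposition of Brown and Hewitt. The blocks of that paper, used at one
fixed order, could be adapted to give a threshold with an $L^2$ density.
Assertions (iii) and (iv) need a uniform bound for the next power of a block
and a different choice of parameters. Singularity is proved by the Hellinger
integral, as in Kakutani's theorem \cite{Kakutani}. Without the condition on
partial sums, singular measures with continuous convolution squares are
classical; see Saeki \cite{Saeki}.

The function in Theorem~\ref{thm:approx} is obtained by stopping Brownian
motion and conditioning on its exit point. This is a familiar device in the
theory of Hardy spaces; see Varopoulos \cite{Varopoulos}. We sum the errors
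over the stopping levels by an argument of the kind used in Garsia's
treatment of martingale $H^1$--$BMO$ duality \cite{Garsia}. The deduction of
Corollary~\ref{cor:paley} uses Rudin's inequality as in Chang's lemma
\cite{Chang}.

Section~\ref{sec:blocks} contains the product estimate and the random
blocks. The measure is built in Section~\ref{sec:construction}, and its
powers are studied in Section~\ref{sec:threshold}.
Theorem~\ref{thm:approx} is proved in Section~\ref{sec:approx}, which can be
read independently. The remaining results are proved in
Section~\ref{sec:consequences}.

Integrable functions are regarded as densities with respect to $m$. For a
trigonometric polynomial $f$ and an interval $I\subset\Z$, we let $P_If$ be
the part of $f$ with frequencies in $I$, and we put
$a(f)=\max_{n\ne0}|\widehat f(n)|$. The entropy of a probability density $R$
is $\Ent R=\int R\log R\,dm\ge0$. The Fej\'er kernel with coefficients
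$(1-|n|/M)_+$ is denoted by $F_M$; thus $0\le F_M\le M$. The letter $C$
stands for absolute constants, and $C_k$ for constants depending only on $k$.
Since the Fej\'er means of $\mu$ converge to it weak-$*$, we have
$\|\mu\|\le\|\mu\|_b$.

\section{Product estimates and random blocks}\label{sec:blocks}

The first lemma combines \cite[Lemmas~2.1 and~2.2]{Ohrysko}. We give the
short proof.

\begin{lemma}[Partial sums of a product]\label{lem:product}
Let $R$ be a probability density with spectrum in $[-D,D]$, let $Q$ be a
trigonometric polynomial with $\widehat Q(0)=1$, and let $\lambda>2D$ be an
integer. Then
\[
 \|R\,Q(\lambda\cdot)\|_b\le
 \max\bigl\{\|R\|_b,\ \|Q\|_b+C\,a(Q)(1+\Ent R)\bigr\}.
\]
\end{lemma}

\begin{proof}
Zygmund's inequality for the conjugate function
\cite[Chapter~VII, Section~2]{Zygmund} states that
$\|\widetilde f\|_1\le C(1+\int|f|\log^+|f|\,dm)$. The operator $P_I$ is a
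difference of two Riesz projections, each conjugated by a character.
As $t\log t\ge-1/\e$, it follows that
\begin{equation}\label{eq:zygmund}
 \|P_IR\|_1\le C(1+\Ent R)
\end{equation}
for every interval $I$.

The spectrum of the product lies in the disjoint intervals
$l\lambda+[-D,D]$, $l\in\Z$. For $N<D$ its $N$th partial sum is $S_NR$.
For $N\ge D$ the partial sum consists of $R\,T(\lambda\cdot)$, where $T$ is a
symmetric partial sum of $Q$, and at most two terms
$\widehat Q(l)\e^{il\lambda x}P_IR$ with $l\ne0$. The spectra of $R$ and of
$|T(\lambda\cdot)|$ meet only at zero, so
$\|R\,T(\lambda\cdot)\|_1=\|T\|_1\le\|Q\|_b$. The other terms are estimated
by \eqref{eq:zygmund}.
\end{proof}

We next produce a polynomial whose $k$th convolution power is concentrated
and whose next power is bounded. Properties \eqref{eq:small} and
\eqref{eq:conc} are obtained as in \cite[Lemma~2.3]{Ohrysko}; the additional
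property is \eqref{eq:bounded}.

\begin{lemma}[Random blocks]\label{lem:block}
For each $k\ge1$ there is $s_0(k)$ such that the following holds. Let
$s\ge s_0(k)$ and $1\le K\le\sqrt s$ be integers, and put $M=Ks^k$. There are
a probability density $H\le M$ with spectrum in $(-M,M)$ and a Borel set
$E\subset\T$ such that
\begin{gather}
 a(H)\le4\sqrt{(\log M)/s},\label{eq:small}\\
 \|H^{*(k+1)}\|_\infty\le12\e,\label{eq:bounded}\\
 m(E)\le\frac{2k^2}K,\qquad \int_EH^{*k}\,dm\ge\frac12 .\label{eq:conc}
\end{gather}
\end{lemma}

\begin{proof}
Choose $X_1,\dots,X_s$ independently and uniformly in $\T$, and set
\[
 \nu=\frac1s\sum_{i=1}^s\delta_{X_i},\qquad H=\nu*F_M .
\]
By Hoeffding's inequality \cite{Hoeffding},
$\Prob(|\widehat\nu(n)|>t)\le4\e^{-st^2/4}$ for $n\ne0$. Hence
\eqref{eq:small} fails with probability at most $4M^{-3}$, which is less than
$1/2$ for large $s$.

To prove \eqref{eq:bounded}, put $r=k+1$ and $G=F_M^{*r}$, so that
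$0\le G\le M$ and $\int G\,dm=1$. Fix $x\in\T$ and write
\[
 Y=s^rH^{*r}(x)=\sum_{\mathbf i\in\{1,\dots,s\}^r}Y_{\mathbf i},
 \qquad Y_{\mathbf i}=G(x-X_{i_1}-\dots-X_{i_r}).
\]
Let $q=\lceil\log M\rceil$. We claim that
\begin{equation}\label{eq:moment}
 \E Y^l\le\bigl(s^r+(rq)^rM\bigr)\,\E Y^{l-1}\qquad(1\le l\le q).
\end{equation}
Consider a term $Z=Y_{\mathbf i_1}\cdots Y_{\mathbf i_{l-1}}$ of $Y^{l-1}$.
It involves a set $J$ of at most $rq$ indices. Suppose that $\mathbf i$
contains an index $i\notin J$, with multiplicity $b\ge1$. Since $bX_i$ is
uniform on $\T$, integration in $X_i$ gives $\E(ZY_{\mathbf i})=\E Z$. There
are at most $(rq)^r$ other tuples $\mathbf i$, and each satisfies
$\E(ZY_{\mathbf i})\le M\,\E Z$. Summing over $\mathbf i$ and then over $Z$
proves \eqref{eq:moment}.

Because $M\le s^{r-1/2}$, we have $(rq)^rM\le s^r$ for large $s$. Iterating
\eqref{eq:moment} and integrating in $x$, we get
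$\E\|H^{*r}\|_q^q\le2^q$. Therefore $\|H^{*r}\|_q\le4$ with probability at
least $1/2$. Fix a realization for which this bound and \eqref{eq:small} both
hold. The kernel $V=2F_{2M}-F_M$ has nonnegative coefficients, equal to one on
$[-M,M]$. Also $\|V\|_1\le3$ and $\|V\|_\infty=V(0)=3M$. With $q'$ the
conjugate exponent, H\"older's inequality gives
\[
 \|H^{*r}\|_\infty=\|H^{*r}*V\|_\infty
 \le4\|V\|_{q'}\le12M^{1/q}\le12\e .
\]

Finally, $F_M(x)\le\pi^2/(Mx^2)$ for $|x|\le\pi$, so $F_M$ has mass at most
$1/(2k)$ outside the arc $|x|\le2\pi k/M$. Consequently $F_M^{*k}$ has mass at
least $1/2$ on the arc $|x|\le2\pi k^2/M$, whose measure is at most $2k^2/M$.
Translate this arc to each of the at most $s^k$ atoms of $\nu^{*k}$, and let
$E$ be the union. Then \eqref{eq:conc} holds.
\end{proof}

\section{Construction of the measure}\label{sec:construction}

Fix $k$ and $\varepsilon$ as in Theorem~\ref{thm:threshold}. For $j\ge2$ put
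\[
 \theta_j=j^{-1/k},\qquad K_j=16k^2j,\qquad
 s_j=\bigl\lceil\e^{(\log j)^2}\bigr\rceil,\qquad M_j=K_js_j^k .
\]
Three features of this choice will be used. First, $\sum\theta_j^k$ diverges
while $\sum\theta_j^{k+1}$ converges. Second, $s_j$ grows faster than every
power of $j$. Third,
\begin{equation}\label{eq:logM}
 \log M_j\le C_k(\log j)^2 .
\end{equation}

The product will start at an index $j_0=j_0(k,\varepsilon)\ge2$. We impose
finitely many lower bounds on $j_0$ below; none depends on the blocks or on
the scales. The first is that Lemma~\ref{lem:block} applies to $(s_j,K_j)$ for
all $j\ge j_0$. Let $H_j$ and $E_j$ be the resulting polynomial and set, and
define
\[
 Q_j=1+\theta_j(H_j-1).
\]
Comparison of Fourier coefficients shows that
\begin{equation}\label{eq:Qpower}
 Q_j^{*r}=1+\theta_j^r(H_j^{*r}-1)\qquad(r\ge1).
\end{equation}
All these polynomials are strictly positive probability densities.

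\begin{lemma}\label{lem:hellinger}
For $j\ge j_0$ we have $\int(Q_j^{*k})^{1/2}\,dm\le1-1/(16j)$.
\end{lemma}

\begin{proof}
Write $f=Q_j^{*k}$. By \eqref{eq:conc} and \eqref{eq:Qpower},
$\int_{E_j}f\,dm\ge1/(2j)$ and $m(E_j)\le1/(8j)$. The triangle inequality in
$L^2(E_j)$ yields
\[
 2-2\int\sqrt f\,dm=\int(\sqrt f-1)^2\,dm
 \ge\Bigl(\frac1{\sqrt{2j}}-\frac1{\sqrt{8j}}\Bigr)^2=\frac1{8j}.\qedhere
\]
\end{proof}

Given positive integers $\lambda_{j_0},\dots,\lambda_j$, put
\[
 R_j(x)=\prod_{i=j_0}^jQ_i(\lambda_ix),\qquad
 G_j(x)=\prod_{i=j_0}^jQ_i^{*k}(\lambda_ix),\qquad
 D_j=\sum_{i=j_0}^jM_i\lambda_i,
\]
and let $\alpha_j=\int G_j^{1/2}\,dm$. For $j=j_0-1$ the products equal one
and $D_j=0$. We choose the scales successively so that
\begin{gather}
 \lambda_j>2D_{j-1},\label{eq:separate}\\
 \alpha_j\le\Bigl(1-\frac1{32j}\Bigr)\alpha_{j-1},\label{eq:affinity}\\
 \int G_i^{-1/2}(G_j-G_{j-1})\,dm\le2^{-j}\qquad(j_0\le i<j).\label{eq:tests}
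\end{gather}
All large $\lambda_j$ have these properties. Indeed, for continuous $\phi$
and $\psi$,
\[
 \int\phi(x)\psi(\lambda x)\,dm(x)\longrightarrow
 \int\phi\,dm\int\psi\,dm\qquad(\lambda\to\infty),
\]
as one sees by approximating both functions by polynomials. This gives
\eqref{eq:tests}, and with Lemma~\ref{lem:hellinger} it gives
\eqref{eq:affinity}.

By \eqref{eq:separate}, every frequency of $R_j$ has a unique representation
$n+l\lambda_j$ with $|n|\le D_{j-1}$, and
\begin{equation}\label{eq:coeff}
 \widehat{R_j}(n+l\lambda_j)=\widehat{R_{j-1}}(n)\,\widehat{Q_j}(l).
\end{equation}
Hence $R_j$ is a probability density, and its coefficients agree with those of
$R_{j-1}$ on $[-D_{j-1},D_{j-1}]$. Since $D_j\to\infty$, the $R_j$ converge
weak-$*$ to a probability measure $\mu$, and each coefficient is eventually
constant. Raising \eqref{eq:coeff} to the power $r$, we also obtain
\begin{equation}\label{eq:powers}
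 R_j^{*r}=\prod_{i=j_0}^jQ_i^{*r}(\lambda_i\,\cdot)
 \ \longrightarrow\ \mu^{*r}\quad\text{weak-}*\qquad(r\ge1).
\end{equation}

\begin{proposition}\label{prop:bounded}
If $j_0$ is large enough, then $\|\mu\|_b\le1+\varepsilon$.
\end{proposition}

\begin{proof}
The logarithmic bound for the Lebesgue constants gives
$\|H_j\|_b\le C\log M_j$. Hence $\|Q_j\|_b\le1+C\theta_j\log M_j$. Since
$Q_i\le M_i$, it follows from \eqref{eq:logM} that
\[
 \Ent R_{j-1}\le\sum_{j_0\le i<j}\log M_i\le C_k\,j(\log j)^2 .
\]
Lemma~\ref{lem:product} and \eqref{eq:small} now give
$\|R_j\|_b\le\max\{\|R_{j-1}\|_b,1+\eta_j\}$, where
\[
 \eta_j=C_k\,j^{-1/k}(\log j)^2+C_k\,j(\log j)^3s_j^{-1/2}\longrightarrow0 .
\]
Choose $j_0$ so that $\eta_j\le\varepsilon$ for $j\ge j_0$. Then
$\|R_j\|_b\le1+\varepsilon$ for all $j$. Every partial sum of $\mu$ is a
partial sum of some $R_j$, and the proposition follows.
\end{proof}

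\section{The convolution threshold}\label{sec:threshold}

We now verify assertions (ii)--(iv) of Theorem~\ref{thm:threshold}.

\begin{proposition}\label{prop:singular}
The measures $\mu,\mu^{*2},\dots,\mu^{*k}$ are singular.
\end{proposition}

\begin{proof}
By \eqref{eq:affinity}, $\alpha_i\to0$. Summing \eqref{eq:tests} over $j$
shows that $\int G_i^{-1/2}G_j\,dm\le\alpha_i+2^{-i}$ for $j\ge i$. The
function $G_i^{-1/2}$ is continuous, so \eqref{eq:powers} gives
\[
 \int G_i^{-1/2}\,d\mu^{*k}\le\alpha_i+2^{-i}.
\]
Let $\sigma$ be a positive measure dominated by both $\mu^{*k}$ and $m$. As
$t+t^{-1}\ge2$ for $t>0$,
\[
 2\sigma(\T)\le\int G_i^{-1/2}\,d\mu^{*k}+\int G_i^{1/2}\,dm
 \le2\alpha_i+2^{-i}\longrightarrow0 .
\]
Thus $\mu^{*k}\perp m$. If $\mu^{*r}$, with $r<k$, dominated a nonzero
positive absolutely continuous measure $\sigma$, then $\mu^{*k}$ would
dominate $\sigma*\mu^{*(k-r)}$. This is impossible, because the latter
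measure is also nonzero and absolutely continuous.
\end{proof}

\begin{proposition}\label{prop:regular}
If $j_0$ is large enough, then $\mu^{*(k+1)}$ has a continuous density $h$
with $\|h-1\|_\infty\le\varepsilon$. Moreover,
$\widehat\mu\in\ell^p(\Z)$ for every $p>2k$.
\end{proposition}

\begin{proof}
By \eqref{eq:bounded} and \eqref{eq:Qpower},
$\|Q_j^{*(k+1)}-1\|_\infty\le12\e\,j^{-1-1/k}$. The products in
\eqref{eq:powers} with $r=k+1$ therefore converge uniformly. Their limit $h$
is the density of $\mu^{*(k+1)}$, and
\[
 \|h-1\|_\infty\le\exp\Bigl(12\e\sum_{j\ge j_0}j^{-1-1/k}\Bigr)-1 .
\]
This is at most $\varepsilon$ for large $j_0$.

Let $p>2k$. From \eqref{eq:coeff} and Fatou's lemma,
\[
 \sum_n|\widehat\mu(n)|^p
 \le\prod_{j\ge j_0}\Bigl(1+\sum_{l\ne0}|\widehat{Q_j}(l)|^p\Bigr).
\]
By \eqref{eq:small}, the inner sum is at most
\[
 2M_j\,a(H_j)^p\le32k^2j\,(16\log M_j)^{p/2}\,s_j^{\,k-p/2}.
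\]
The exponent of $s_j$ is negative and $s_j$ outgrows every power of $j$.
Hence the product converges.
\end{proof}

If $p\le2k$, then $\widehat\mu\in\ell^p$ would imply $\mu^{*k}\in L^2(\T)$,
contrary to Proposition~\ref{prop:singular}. Together with
Propositions~\ref{prop:bounded} and~\ref{prop:regular}, this proves
Theorem~\ref{thm:threshold}.

\section{Approximation by bounded functions}\label{sec:approx}

In this section $\mu$ is an arbitrary complex measure with $\|\mu\|=1$, and
$c_l=\widehat\mu(l)$. We identify $\T$ with the unit circle, and a
polynomial with nonnegative frequencies with its analytic extension to the
disc.

We shall use the standard dyadic kernels. For $j\ge0$ let $w_j$ vanish outside
$(2^{j-1},2^{j+1})$, equal one at $2^j$, and be linear on
$[2^{j-1},2^j]$ and on $[2^j,2^{j+1}]$. Put $W_j=\sum_lw_j(l)\e^{ilx}$. Then
\begin{equation}\label{eq:dyadic}
 \sum_{j\ge0}w_j(l)=1\quad(l\ge1),\qquad \|W_j\|_1\le\frac32 .
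\end{equation}
The norm bound follows from $W_0=\e^{ix}$ and, for $j\ge1$, from
$W_j=(\e^{2iNx}+\frac12\e^{3iNx})F_N$ with $N=2^{j-1}$.

Let $(B_t)$ be planar Brownian motion started at $0$, with its usual
filtration $(\mathcal F_t)$, and let $\tau$ be its exit time from the disc.
For a function $F$ on the disc put $F^*=\sup_{t<\tau}|F(B_t)|$. If $F$ is a
polynomial in $z$, or a polynomial in $\bar z$, then $|F|^{1/2}$ is
subharmonic, and Doob's $L^2$ inequality gives
\begin{equation}\label{eq:doob}
 \E F^*\le4\|F\|_1 .
\end{equation}

Let $u$, $v$ and $u_n$ be the Poisson integrals of $\mu$, $|\mu|$ and
$\e^{-inx}\mu$, respectively. Thus $|u|,|u_n|\le v$ and $v(0)=1$. For $n\ge0$
define
\[
 \Gamma_n(z)=u_n(z)-\bar z^{\,n}u(z)
 =\int(\bar\zeta^{\,n}-\bar z^{\,n})\,\frac{1-|z|^2}{|\zeta-z|^2}\,d\mu(\zeta).
\]
Since $|\zeta^n-z^n|\le n|\zeta-z|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:boundary}
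 |\Gamma_n(z)|^2\le n^2(1-|z|^2)\,v(z).
\end{equation}
The partial sums enter only through the next lemma.

\begin{lemma}[Maximal estimate]\label{lem:maximal}
For every $n\ge0$ we have $\E\,\Gamma_n^*\le C(1+\|S_n\mu\|_1)$.
\end{lemma}

\begin{proof}
As $\Gamma_0=0$, assume that $n\ge1$, and put $A=1+\|S_n\mu\|_1$. In the
series expansions of $u_n$ and $\bar z^{\,n}u$, the terms with $l\le0$ cancel.
What remains is $\Gamma_n=\Gamma'+\Gamma''$, where
\[
 \Gamma'(z)=\sum_{l=1}^nc_l\,(1-|z|^{2l})\,\bar z^{\,n-l},\qquad
 \Gamma''(z)=(1-|z|^{2n})\sum_{l>n}c_l\,z^{l-n}.
\]
Set $f_j=W_j*S_n\mu$ and $h_j=W_j*(\mu-S_n\mu)$. By \eqref{eq:dyadic}, both
have $L^1$ norm at most $2A$.

We first treat $\Gamma'$. Only indices with $2^{j-1}<n$ contribute. For such
$j$ and for $0<t<1$, put $b_j=\min\{n,2^{j+1}\}$ and
\[
 \Phi_{j,t}(z)=\sum_l l\,t^l\,\widehat{f_j}(l)\,\bar z^{\,b_j-l}.
\]
This is a polynomial in $\bar z$, and its $L^1$ norm equals that of
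$\sum_l l\,t^l\widehat{f_j}(l)\e^{ilx}$. The frequencies of $f_j$ lie between
$2^{j-1}$ and $2^{j+1}$. Bernstein's inequality and the monotonicity of the
integral means of an analytic function therefore give
\[
 \|\Phi_{j,t}\|_1\le2^{j+1}\,t^{2^{j-1}}\,\|f_j\|_1 .
\]
Using $1-|z|^{2l}=\int_{|z|^2}^1l\,t^l\,dt/t$, we obtain
\[
 |\Gamma'(z)|
 =\Bigl|\sum_j\bar z^{\,n-b_j}\int_{|z|^2}^1\Phi_{j,t}(z)\,\frac{dt}t\Bigr|
 \le\sum_j\int_0^1t^{(n-b_j)/2}\,|\Phi_{j,t}(z)|\,\frac{dt}t .
\]
Now $2^{j-1}+(n-b_j)/2\ge n/4$. Hence, by \eqref{eq:doob},
\[
 \E(\Gamma')^*\le8A\sum_{2^{j-1}<n}\frac{2^{j+1}}{2^{j-1}+(n-b_j)/2}
 \le\frac{32A}n\sum_{2^{j-1}<n}2^{j+1}\le256A .
\]

For the second part, write
$\Gamma''=\sum_{2^{j+1}>n}(1-|z|^{2n})z^{-n}h_j$. Each $z^{-n}h_j$ is an
analytic polynomial. At most three of the indices satisfy $2^j\le4n$, and by
\eqref{eq:doob} each of them contributes at most $8A$ to $\E(\Gamma'')^*$.
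If $2^j>4n$, then $z^{-n}h_j=z^d\Psi_j$, where $d=2^{j-2}$ and $\Psi_j$ is an
analytic polynomial with $\|\Psi_j\|_1\le2A$. Moreover,
\[
 (1-|z|^{2n})|z|^d\le2n(1-|z|)|z|^d\le\frac{2n}d=8n\,2^{-j}.
\]
These indices contribute at most $8A\sum_{2^j>4n}8n2^{-j}\le32A$ in total.
\end{proof}

We stop the Brownian motion when $v$ becomes large. For $j\ge1$ let
\[
 T_j=\tau\wedge\inf\{t<\tau:v(B_t)\ge\e^j\}.
\]

\begin{lemma}[Summation over the levels]\label{lem:levels}
For every continuous function $F$ on the open disc,
\[
 \sum_{j\ge1}\E\bigl[\,|F(B_{T_j})|\,;\,T_j<\tau\bigr]\le2\,\E F^* .
\]
\end{lemma}

\begin{proof}
Fix $y>0$ and let $\sigma=\tau\wedge\inf\{t<\tau:|F(B_t)|\ge y\}$. If
$T_j<\tau$ and $|F(B_{T_j})|\ge y$, then $\sigma\le T_j$. The event
$\{\sigma<\tau,\ \sigma\le T_j\}$ belongs to $\mathcal F_\sigma$, and on it
$v(B_\sigma)\le\e^j$. On the same event, the maximal inequality for the
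nonnegative local martingale $v(B_t)$ gives
\[
 \Prob(T_j<\tau\mid\mathcal F_\sigma)\le\e^{-j}v(B_\sigma).
\]
The sum of the right-hand side over all $j$ with $\e^j\ge v(B_\sigma)$ is at
most $(1-\e^{-1})^{-1}<2$. Therefore
\[
 \sum_{j\ge1}\Prob\bigl(T_j<\tau,\ |F(B_{T_j})|\ge y\bigr)
 \le2\,\Prob(\sigma<\tau)\le2\,\Prob(F^*\ge y).
\]
Integration in $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
By homogeneity we may assume that $\|\mu\|=1$. Up to time $T_j$ the local
martingales $u(B_t)$ and $u_n(B_t)$ are bounded by $\e^j$. They therefore have
limits $U_j$ and $U_{j,n}$ as $t\uparrow T_j$, and
\[
 |U_j|\le\e^j,\qquad \E|U_j|\le v(0)=1,\qquad \E U_{j,n}=u_n(0)=c_n .
\]
Define $g_j$ on the circle by $g_j(B_\tau)=\E[U_j\mid B_\tau]$. Since $B_\tau$
has distribution $m$, we have $\|g_j\|_1\le1$ and $\|g_j\|_\infty\le\e^j$.

Let $n\ge0$. The process $\overline{B_{t\wedge\tau}}^{\,n}$ is a bounded
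martingale and $U_j$ is $\mathcal F_{T_j}$-measurable, so
\[
 \widehat{g_j}(n)=\E\bigl[U_j\,\overline{B_\tau}^{\,n}\bigr]
 =\E\bigl[U_j\,\overline{B_{T_j}}^{\,n}\bigr].
\]
Consequently $c_n-\widehat{g_j}(n)=\E\lim_{t\uparrow T_j}\Gamma_n(B_t)$. On
$\{T_j=\tau\}$ the limit is zero, by \eqref{eq:boundary}. Hence
\[
 c_n-\widehat{g_j}(n)=\E\bigl[\Gamma_n(B_{T_j})\,;\,T_j<\tau\bigr].
\]
Put $g=L^{-1}(g_1+\dots+g_L)$. Then $\|g\|_1\le1$ and
$\|g\|_\infty\le\e^L$, and Lemmas~\ref{lem:levels} and~\ref{lem:maximal} give
\[
 |c_n-\widehat g(n)|\le\frac2L\,\E\,\Gamma_n^*
 \le\frac CL\bigl(1+\|S_n\mu\|_1\bigr).
\]
The complex conjugate $\bar\mu$ has the same stopping times, and the
construction assigns to it the function $\bar g$. The last estimate, applied
to $\bar\mu$, proves \eqref{eq:approx} for negative $n$.
\end{proof}

\section{Sidon sets, normal numbers and Riesz products}
\label{sec:consequences}

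We recall Rudin's inequality \cite{Rudin}. If $\Lambda$ is a Sidon set, for
example a Hadamard lacunary sequence, there is a constant $K_\Lambda$ such that
\begin{equation}\label{eq:rudin}
 \|f\|_q\le K_\Lambda\sqrt q\,\|f\|_2\qquad(q\ge2)
\end{equation}
for every trigonometric polynomial $f$ with spectrum in $\Lambda$.

Suppose that $\|\mu\|_b=1$ and that $L\ge2$ is an integer, with conjugate
exponent $L'$. The function $g$ of Theorem~\ref{thm:approx} satisfies
\begin{equation}\label{eq:useg}
 \sup_n|\widehat\mu(n)-\widehat g(n)|\le\frac{C_0}L,\qquad
 \|g\|_{L'}\le\|g\|_1^{1/L'}\|g\|_\infty^{1/L}\le\e,
\end{equation}
where $C_0\ge1$ is absolute.

\begin{proof}[Proof of Corollary~\ref{cor:paley}]
We may assume that $\|\mu\|_b=1$ and $\delta\le1$. Take
$L=\lceil2C_0/\delta\rceil$. Then $|\widehat g(n)|\ge\delta/2$ whenever
$|\widehat\mu(n)|\ge\delta$. By duality, \eqref{eq:rudin} and \eqref{eq:useg}
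give
\[
 \sum_{n\in\Lambda}|\widehat g(n)|^2\le K_\Lambda^2L\,\|g\|_{L'}^2
 \le\e^2K_\Lambda^2L .
\]
The number of $n\in\Lambda$ with $|\widehat\mu(n)|\ge\delta$ is thus at most
$4\e^2K_\Lambda^2L\delta^{-2}\le CK_\Lambda^2\delta^{-3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
Assume that $\|\mu\|_b=1$. Fix integers $b\ge2$ and $h\ne0$, and put
$f_N=N^{-1}\sum_{j=1}^N\e^{ihb^jx}$. The set $\Lambda=\{hb^j:j\ge1\}$ is
lacunary. The Fourier coefficients of $|f_N|^2$ are nonnegative and sum to
one. By \eqref{eq:useg}, H\"older's inequality and \eqref{eq:rudin},
\[
 \int|f_N|^2\,d\mu\le\frac{C_0}L+\|f_N\|_{2L}^2\,\|g\|_{L'}
 \le\frac{C_0}L+\frac{2\e K_\Lambda^2L}N .
\]
With $L=\lceil\sqrt N\rceil$ this is $O(N^{-1/2})$, which is summable along
$N=l^3$. Hence $f_{l^3}\to0$ $\mu$-almost everywhere. Since the ratio of
consecutive cubes tends to one, $f_N\to0$ $\mu$-almost everywhere. There are
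countably many pairs $(b,h)$, and Weyl's criterion gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
Fix $j$ and write
\[
 R=\prod_{i<j}(1+a_i\cos\lambda_ix),\qquad
 D=\sum_{i<j}\lambda_i<\frac{\lambda_j}2,\qquad
 V=\sum_{i<j}a_i^2 .
\]
We first show that
\begin{equation}\label{eq:entropy}
 \frac V8\le\Ent R\le\frac V2 .
\end{equation}
Let $\phi=\sum_{i<j}a_i\cos\lambda_ix$, so that $\int R\phi\,dm=V/2$. The
upper bound follows from $\log R\le\phi$. For the lower bound, use
$\e^{ty}\le\cosh t+y\sinh t$ for $|y|\le1$. As Riesz products have integral
one, this gives
$\int\e^{\phi/2}\,dm\le\prod_{i<j}\cosh(a_i/2)\le\e^{V/8}$. Jensen's
inequality then yields
\[
 \Ent R\ge\frac12\int R\phi\,dm-\log\int\e^{\phi/2}\,dm\ge\frac V8 .
\]

The polynomial $Q=1+a_j\cos x$ satisfies $\|Q\|_b=1$ and $a(Q)=|a_j|/2$. If
the supremum in \eqref{eq:riesz} is finite, Lemma~\ref{lem:product} and
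\eqref{eq:entropy} bound the norms $\|\cdot\|_b$ of all partial products by
one constant. Hence $\rho\in M_b(\T)$.

Conversely, let $\rho\in M_b(\T)$, and put $F=\e^{i\lambda_jx}P_{[-D,0]}R$.
The factors after the $j$th introduce only frequencies of modulus greater than
$\lambda_{j+1}/2>\lambda_j$. Thus
\[
 S_{\lambda_j}\rho=R+\frac{a_j}2\,(F+\bar F).
\]
The spectrum of $F$ lies in $(\lambda_j/2,\lambda_j]$. By \eqref{eq:dyadic}, a
sum $W$ of at most three of the kernels $W_l$ satisfies $W*(F+\bar F)=F$. It
follows that
\begin{equation}\label{eq:halfblock}
 |a_j|\,\|F\|_1\le9\,(1+\|\rho\|_b).
\end{equation}
We compare $\|F\|_1$ with the entropy by the classical argument of M.~Riesz.
The analytic polynomial $\Phi=2P_{[0,D]}R-1$ has positive real part in the
open disc, and $\Phi(0)=1$. On the circle, $\operatorname{Re}\Phi=R$ and
$|\operatorname{Im}\Phi|\le2|F|$. The function $\Phi\log\Phi$ is analytic in
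the disc, continuous on its closure, and zero at the origin. Its real part
therefore has mean zero, and
\[
 \Ent R\le\int R\log|\Phi|\,dm
 =\int\operatorname{Im}\Phi\cdot\arg\Phi\,dm\le\pi\|F\|_1 .
\]
With \eqref{eq:entropy} and \eqref{eq:halfblock} this gives
$|a_j|V\le72\pi(1+\|\rho\|_b)$, which proves \eqref{eq:riesz}.

If $\rho\in M_b(\T)$, Corollary~\ref{cor:paley} applied to
$\widehat\rho(\lambda_j)=a_j/2$ shows that $\sum_j|a_j|^p<\infty$ for every
$p>3$. For these $p$,
\[
 \sum_n|\widehat\rho(n)|^p=\prod_{j\ge1}\bigl(1+2|a_j/2|^p\bigr)<\infty .
\]
The case $p=4$ gives $\rho*\rho\in L^2(\T)$. Finally, $a_j=j^{-1/3}$ satisfies
the condition in \eqref{eq:riesz}, because $\sum_{i<j}i^{-2/3}\le3j^{1/3}$.
\end{proof}

\end{document}
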